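# Frequentist Validity of Probabilistic Causal Panel Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian panel models supply intervals for policy effects, but these intervals have lacked a general frequentist justification. We prove one inequality that covers every probabilistic model. Adoption may be staggered and may depend on unobserved confounders and on each unit's past outcomes. After a small random fraction of control units is withheld, the posterior predictive law of the target counterfactuals approximates their true joint conditional law given the confounders. The total variation error is essentially $\sqrt{\Lambda R}$, where $\Lambda$ bounds the probability that a cell is a target and $R$ is the Kullback–Leibler divergence from the true panel law to the model. No stationarity, exchangeability, factor strength or posterior concentration is required. The rate is minimax optimal for coverage of the average effect on the treated, and the withholding cannot be omitted. We also construct unit-level intervals that are valid if either the outcome model or a class of adoption hazards is adequate. The hazards need not be estimable.

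## 1 Introduction

When few units adopt a policy, inference on its realized effect is a prediction problem, because the only unknown is what those units would have experienced without it. Bayesian panel models answer with a predictive distribution. They can accommodate counts, unequal precision and spatial dependence (Brodersen et al., 2015; Pang et al., 2022). Whether their intervals cover at the stated rate is less clear, especially when adoption responds to things the analyst cannot see.

Bonander et al. (2026) combine such models with established causal estimators. Their consistency theorem requires the posterior to concentrate on the latent panel, which, as they note, can fail with one noisy observation per cell. Their optimality result requires a correctly specified posterior. They leave open the frequentist coverage of intervals for aggregate effects, and they raise misspecification and unrepresentative validation cells as further problems.

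We give a general answer to the coverage question. It depends on the model through one number, the divergence $R$ from the true law of the untreated panel to the model's marginal law. This number is finite and controllable whenever the prior puts enough mass near the truth, even if no parameter is identified. Theorem 4.1 bounds the error of the joint counterfactual prediction by essentially $\sqrt{\Lambda R}$. It gives conditional coverage for every aggregate and a way to calibrate any causal estimator. Theorem 4.2 shows that no procedure has a better worst-case rate.

For example, take Poisson counts driven by $r$ latent factors and spatially correlated autoregressive shocks. Intervals for about $n$ adopters followed for $h$ periods are then asymptotically valid whenever $nhr\log(NT)=o(\min\{N,T\})$. Factors may be arbitrarily weak, the rank may be unknown, and the shocks may have a unit root.

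Theorem 4.3 treats models that may be entirely wrong. A calibration on placebo windows restores coverage for each adopter's average effect, provided the adoption hazard is close to some member of a specified class. If instead the outcome model is adequate, the calibration leaves the Bayesian interval asymptotically unchanged.

Section 2 gives the setup, Section 3 the procedures, and Section 4 their properties. Section 5 works through examples and Section 6 discusses limitations. Proofs are in the Appendix.

### 1.1 Related literature

Existing intervals for few treated units rely on residuals that are stationary or exchangeable over time (Chernozhukov et al., 2021), on exchangeability across units (Liu and Xu, 2026), or on bounds for estimated weights together with a model for the remaining error (Cattaneo et al., 2021). Inference in factor models usually assumes sufficiently strong factors (Xu, 2017; Bai and Ng, 2021). Armstrong et al. (2026) allow weak factors, with bias-aware intervals for a regression coefficient. Martinez and Vives-i-Bastida (2022) prove a Bernstein–von Mises result for a particular Bayesian synthetic control. Our assignment condition resembles that of Arkhangelsky and Hirshberg (2023), who study independent units and a common adoption date. Shaikh and Toulis (2021) build randomization tests from an estimated Cox model for adoption.

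The closest idea is due to Chen (2023), who turns online regret bounds into risk bounds for synthetic control under random treatment timing. His results concern point prediction relative to weighted averages of controls. We recover the joint conditional distribution of the counterfactuals.

Bounding predictive risk by coding redundancy is classical (Yang and Barron, 1999), and Han et al. (2024) use it to avoid mixing conditions in time series. That argument predicts each observation from its predecessors. Staggered counterfactuals have no such order, and their positions depend on the data. We instead compare two derivatives of a single divergence. This device draws on the area theorem of coding theory (Ashikhmin et al., 2004) and on enhancement inequalities in percolation (Aizenman and Grimmett, 1991). The lower bound uses Wyner's (1975) soft-covering idea.

Our calibration is a form of defensive forecasting (Vovk et al., 2005; Perdomo and Recht, 2025). Its root rule and self-correcting bet have close counterparts in Noarov and Roth (2026), and Bharti et al. (2026) use betting for group-conditional coverage. With independent observations, Kim et al. (2022) replace propensity estimation by multicalibration, and Lei and Candès (2021) obtain doubly robust counterfactual coverage. What is new here is the doubly robust guarantee for a single dependent panel with unobserved confounding.

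## 2 Setup and probabilistic models

### 2.1 Treatment and estimand

There are $N$ units and $T$ periods. Write $Y=(Y_{it})$ for the untreated potential outcomes and $Y_i$ for row $i$. Unit $i$ adopts permanently at $S_i\in\{1,\dots,T,\infty\}$. There is no anticipation or spillover, so $Y$ is observed on $\Omega=\{(i,t):t<S_i\}$. For a horizon $h\le T$, the target cells are
$$\mathcal M=\{(i,t):S_i\le t<S_i+h,\ t\le T\}.$$
The estimand is
$$\tau(q)=\sum_{(i,t)\in\mathcal M}q_{it}\{Y_{it}(1)-Y_{it}\},$$
with weights that may depend on $S$. Treatment effects are unrestricted. An interval for $\tau(q)$ is obtained by subtracting a prediction interval for $q^{\mathsf T}Y_{\mathcal M}$ from the observed treated aggregate.

Let $U$ collect the unobserved determinants of adoption, such as loadings and entire factor paths. **All statements are conditional on $U$.** Let $P_0$ be the conditional law of $Y$. It may have any dependence across units and periods.

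**Assumption 2.1 (Selection).** Given $Y$, the dates $S_1,\dots,S_N$ are independent, and
$$\Pr(S_i=t\mid S_i\ge t,Y)=\lambda_{it}(Y_{i1},\dots,Y_{i,t-1}).$$

The functions $\lambda_{it}$ are unknown and may depend arbitrarily on $U$. Put $\pi_i(s\mid y_i)=\Pr(S_i=s\mid Y=y)$ and $\nu_i(y_i)=\pi_i(\infty\mid y_i)$.

**Assumption 2.2 (Overlap).** There are constants $\Lambda$, $\kappa>0$ and $\omega$ such that, for all $i,t,y$,
$$\Pr\{(i,t)\in\mathcal M\mid Y=y\}\le\Lambda,\qquad \nu_i(y_i)\ge\kappa,\qquad \sup\nu_i-\inf\nu_i\le\omega .$$

If all hazards are at most $\lambda<1/T$, one can take $\Lambda=h\lambda$, $\kappa=1-\lambda T$ and $\omega=\lambda T$. Without feedback from past outcomes, $\omega=0$. Hazards need not be bounded below.

### 2.2 Probabilistic models for untreated outcomes

A probabilistic model is any law $Q$ for $Y$. In a hierarchical model, it is the marginal law after integrating out the latent panel and all parameters. We take $P_0$ and $Q$ to have densities $f$ and $g$ with respect to a product of $\sigma$-finite measures. The model's *redundancy* is
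$$R=\mathrm{KL}(P_0\,\|\,Q).$$
If $Q=\int P_\vartheta\,d\Pi(\vartheta)$, restricting the integral to a set $\mathcal N$ and using convexity gives the standard bound
$$R\le-\log\Pi(\mathcal N)+\sup_{\vartheta\in\mathcal N}\mathrm{KL}(P_0\,\|\,P_\vartheta).\tag{1}$$
The truth need not lie in the model, and the prior need not describe how $U$ was generated.

## 3 Predictive inference and calibration

### 3.1 Posterior prediction with withheld controls

Fix $\delta\in(0,1]$ and draw $p$ uniformly from $[1-\delta,1]$. Retain each never-treated unit independently with probability $p$, and retain every adopter. Let $D$ be the set of withheld units and $O$ the untreated cells of the retained units. Report the ordinary posterior predictive law
$$\widehat Q=Q(Y_{\mathcal M}\in\cdot\mid Y_O).$$
This takes one model fit and uses nothing about the hazards.

Write $\mathcal D=(S,D,Y_O)$. The benchmark is $\widehat P$, the true conditional law of $Y_{\mathcal M}$ given $\mathcal D$. It is available only to an oracle who knows $U$, $P_0$ and the hazards.

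### 3.2 Calibration on placebo windows

For protection against a poor model, we use a second procedure. Fix a nominal level $a\in(0,1)$ and let $\delta N$ be an integer. A *window* $j=(i,t)$, with $t\le T-h+1$, has average untreated outcome $y_j=h^{-1}\sum_{s=t}^{t+h-1}Y_{is}$. It is *at risk* if $S_i\ge t$ and *complete* if $S_i\ge t+h$.

Order the units uniformly at random and call the last $\delta N$ the calibration units. To predict for a given adopter, draw the order conditional on that adopter being one of them. Split the calibration units' windows into $h$ chains according to $t \bmod h$. Traverse each chain by unit and then by date. A chain has at most $K=\delta NT/h$ windows.

For a window at risk, let $F_j$ be the distribution function of $y_j$ under $Q$, given the observed untreated outcomes of all earlier units and $Y_{i1},\dots,Y_{i,t-1}$. With independent uniform variables $\xi_j$, set
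$$v_j=\bigl|\,2\{(1-\xi_j)F_j(y_j-)+\xi_jF_j(y_j)\}-1\,\bigr|.$$
For $\theta\in(0,1]$, the values of $y_j$ giving $v_j\le\theta$ form a central interval $I_j(\theta)$ with model probability $\theta$. Set $I_j(0)=\varnothing$.

Choose a finite dictionary of candidate hazard shapes $w^k_{it}(Y_{i1},\dots,Y_{i,t-1})\in[0,1]$, with positive weights $\alpha_k$ summing to one. Put $L_k=\log(4/\alpha_k)$ and $\eta_k=\min\{1/2,\sqrt{L_k/K}\}$. Each chain maintains the following *bets* $b_j(\theta)$, each with its own capital $W_b$:

- for each $k$, the bets $\eta_kw_j^k$, $-\eta_kw_j^k$ and $\eta_kw_j^k(\theta-a)$, each with initial capital $\alpha_k/4$;
- the bet $(\theta-a)/2$, with initial capital $1/4$.

At window $j$, solve the affine equation
$$\sum_bW_b\,b_j(\theta)=0\tag{2}$$
and clip the solution to $[0,1]$ to obtain $\theta_j$. Let $x_j=1\{y_j\in I_j(\theta_j)\}$. If the window is complete, multiply each $W_b$ by $1+b_j(\theta_j)(x_j-a)$. If $S_i=t$, report $I_j(\theta_j)$ as the interval for the adopter's untreated average.

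## 4 Statistical properties

### 4.1 Frequentist validity of posterior prediction

Our main result compares $\widehat Q$ with the oracle law.

**Theorem 4.1 (Counterfactual prediction from redundancy).** *Under Assumptions 2.1 and 2.2, for every $P_0$, every $Q$ and every $\delta\in(0,1]$,*
$$\mathbb E\,\mathrm{KL}(\widehat P\,\|\,\widehat Q)\ \le\ \mathcal E:=\frac{\Lambda}{\kappa}\left(\frac R\delta+2N\omega\right).$$
*Hence $\mathbb E\sup_B|\widehat P(B)-\widehat Q(B)|\le\sqrt{\mathcal E/2}$, where $B$ ranges over all events concerning $Y_{\mathcal M}$.*

*Proof.* See Appendix A.1.

Suppose the hazards are at most $\lambda\le1/(2T)$, and let $n=\lambda NT$, which bounds the expected number of adopters. Then
$$\mathcal E\le\frac{2nh}{NT}\left(\frac R\delta+2n\right).\tag{3}$$
The leading term is the number of target cells times the redundancy per cell. When $\Lambda R\to0$, the withheld fraction $\delta$ may also tend to zero. If exactly one unit adopts with probability bounded away from zero, conditioning on that event changes the bound only by a constant.

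**Corollary 4.1 (Coverage and risk).** *Under the same assumptions:*

*(i) Every interval $I$ computed from $\mathcal D$ satisfies*
$$\mathbb E\,\Bigl|\Pr\{q^{\mathsf T}Y_{\mathcal M}\in I\mid\mathcal D\}-\widehat Q\{q^{\mathsf T}Y_{\mathcal M}\in I\}\Bigr|\le\sqrt{\mathcal E/2}.$$

*(ii) For any loss with values in $[0,1]$, a decision that is optimal under $\widehat Q$ has risk at most $\sqrt{2\mathcal E}$ above that of the oracle.*

*Proof.* Part (i) is a special case of the total variation bound. For (ii), every expected loss differs under $\widehat P$ and $\widehat Q$ by at most their total variation distance. Apply this to both decisions. ∎

Part (i) identifies the limiting frequentist coverage of any interval, including those of Bonander et al. (2026) computed on the retained data. That coverage equals the interval's posterior predictive probability, which can be read from the fitted model. Any causal estimator can therefore be calibrated by choosing its interval to have $\widehat Q$-probability $a$. The same holds for simultaneous event-study bands.

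If outcomes are independent across cells under $P_0$, then $\widehat P$ does not depend on $D$. By convexity, one may then average $\widehat Q$ over the withholding, which uses every control and keeps the bound.

Under a common adoption date, selection may depend on the past of the whole panel.

**Corollary 4.2 (Common adoption date).** *Suppose a policy starts at a date $S^\circ\le T-h+1$, where $\Pr(S^\circ=t\mid Y)\le\Gamma/T$ depends only on outcomes before $t$. Given $Y$ and $S^\circ=t$, units adopt independently, with probabilities at most $\epsilon<1$ that depend only on outcomes before $t$. Keep all outcomes before $S^\circ$, apply the withholding to the next $h$ periods, and discard later periods. Then*
$$\mathbb E\,\mathrm{KL}(\widehat P\,\|\,\widehat Q)\le\frac{\Gamma h\epsilon R}{(1-\epsilon)\delta T}.$$

*Proof.* See Appendix A.1.

### 4.2 Can the guarantee be improved?

We first show that the random withholding is needed.

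**Proposition 4.1 (Failure without withholding).** *There is a sequence of problems with $\mathcal E\to0$ for every fixed $\delta$ in which exactly one unit adopts with probability bounded away from zero. On that event the true counterfactual law is $N(0,1)$, but the posterior predictive law based on all controls converges in probability to $N(1,1)$.*

*Proof.* See Appendix A.2.

The rate is also sharp, even for the single aggregate $X=|\mathcal M|^{-1/2}\sum_{\mathcal M}Y_{it}$ and for methods that use all the data.

**Theorem 4.2 (Minimax lower bound).** *Fix $a\in(0,1)$ and $L>0$. There are constants $c,C_0>0$, depending only on $a$ and $L$, with the following property. Let $h$ divide $T$, let $n=\Lambda NT/h$, and suppose*
$$1\le n\le N/2,\qquad C_0\{n+\log(2NT)\}\le R_*\le1/\Lambda .$$
*There is a family of at most $e^{R_*}$ pairs of outcome laws and hazards, with independent unit-variance Gaussian outcomes, satisfying Assumptions 2.1 and 2.2 with $(\Lambda,\kappa,\omega)=(\Lambda,1/2,0)$, such that the following holds. For every upper prediction bound $b$ computed from $(S,Y_\Omega)$ and independent randomization, some member has*
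$$\mathbb E\Bigl[1\{\mathcal M\ne\varnothing\}\,\bigl|\Pr(X\le b\mid S,Y_\Omega,b)-a\bigr|\Bigr]\ge c\sqrt{\Lambda R_*}.$$
*If $|b|\le L$, some member also has $\bigl|\mathbb E[1\{\mathcal M\ne\varnothing\}(1\{X\le b\}-a)]\bigr|\ge c\sqrt{\Lambda R_*}$.*

*Proof.* See Appendix A.3.

The uniform mixture over this family has redundancy at most $R_*$ at every member. For fixed $\delta$, Theorems 4.1 and 4.2 therefore match up to a constant. In this range, the worst-case conditional coverage error can vanish if and only if $\Lambda R_*\to0$.

### 4.3 Coverage under misspecification

We now turn to the intervals of Section 3.2. Suppose the hazards are at most $\lambda\le1/(2T)$ and vanish after period $T-h+1$. Let $\bar n>0$ be the expected number of adopters, and put $\Gamma=\lambda NT/\bar n$. For a quantity $\varphi$ attached to an adopter's window, define its average over adopters by
$$\langle\varphi\rangle=\bar n^{-1}\,\mathbb E\sum_{i:S_i<\infty}\varphi_{(i,S_i)}.$$
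Thus $\langle x\rangle$ is the coverage rate among adopters. The errors of the hazard dictionary and of the outcome model are measured by
$$\varepsilon_k^2=\frac1{NT}\sum_{i}\sum_{t\le T-h+1}\mathbb E\Bigl(\frac{\lambda_{it}}\lambda-w^k_{it}\Bigr)^2,\qquad \Delta^2=\frac{1+R}{K}+(h\lambda)^2 .$$
Let $\mathcal F_j$ contain the order, the adoption dates and observed untreated outcomes of earlier units, the unit's own past, and the earlier $\xi$'s. Let $\varrho(z)=z(a-1\{z\le0\})$ be the quantile loss.

**Theorem 4.3 (Doubly robust coverage).** *Under Assumption 2.1 and these hazard bounds, for every $P_0$ and $Q$, with $R=\infty$ allowed, put*
$$\mathcal R=\Gamma\min_k\Bigl\{2\sqrt{L_k/K}+h\lambda+\varepsilon_k\min(1,5\Delta)\Bigr\}.$$
*Then:*

*(i) $|\langle x\rangle-a|\le\mathcal R$.*

*(ii) $\bigl\langle|\Pr(x=1\mid\mathcal F)-a|\bigr\rangle\le5\Gamma\Delta$ and $\langle|\theta-a|\rangle\le5\Gamma\Delta$.*

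*(iii) $\langle\varrho(v-\theta)-\varrho(v-a)\rangle\le\mathcal R$.*

*Proof.* See Appendix A.4.

The two approximation errors enter (i) as a product. If one dictionary element is close to the true hazard, coverage holds for any outcome process, including a fixed array of numbers. That element may depend on $U$, and the procedure never has to identify it. This matters because a hazard cannot be estimated from one adoption.

If the outcome model has small redundancy, (ii) gives conditional coverage whatever the dictionary, and the calibrated level approaches $a$. Part (iii) shows that calibration increases the adopters' quantile loss, on the model's probability scale, by at most $\mathcal R$.

## 5 Illustrations

**Latent factor models with dependent shocks.** Let the latent panel be $Z=\mu+E$, where $\mu$ is any fixed matrix. The shocks satisfy
$$E_0=0,\qquad E_t=\rho E_{t-1}+e_t,\qquad e_t\overset{\text{iid}}\sim N(0,\,s_1\mathbf I+s_2\mathbf K_S).$$
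Here $\mathbf K_S$ is a known spatial covariance with trace at most $N$. For a constant $L\ge2$, the parameter $\psi=(\rho,s_1,s_2)$ lies in $[-1,1]\times[1/L,L]\times[0,L]$. Given $Z$, the outcomes follow any known observation law, such as a Poisson law with arbitrary exposures.

The model gives $\psi$ a uniform prior and each rank $r\le\min(N,T)$ probability at least $2^{-r}$. Given $r$, it sets $\mu=\mathbf A\mathbf F^{\mathsf T}$. The entries of $\mathbf A$ and $\mathbf F$ are independent, with density at least $(NT)^{-L}$ on $[-b_0-1,b_0+1]$, where $1\le b_0\le(NT)^L$. For large $NT$, Gaussian priors qualify with bounded $b_0$, and heavy-tailed priors allow polynomially growing factors.

**Proposition 5.1 (Redundancy of latent factor models).** *For $NT\ge2$,*
$$R\le C_L\min_{r,\mathbf A,\mathbf F}\Bigl\{r(N+T)\log(NT)+\|\mu-\mathbf A\mathbf F^{\mathsf T}\|_F^2\Bigr\},$$
*where $\mathbf A$ and $\mathbf F$ have $r\le\min(N,T)$ columns and entries bounded by $b_0$.*

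*Proof.* See Appendix A.5.

If $\mu$ has such a factorization exactly, (3) gives
$$\mathcal E\le C\,\frac{nhr\log(NT)}{\delta\min(N,T)}.$$
There is no condition on singular values or on the exposures, and no span or convex-hull condition on the treated loadings. The latent panel need not be consistently estimable.

**Nonlinear factors.** Suppose $\mu_{it}=\phi_t(u_i)$, where $u_i\in[0,1]^d$ and the $\phi_t$ are bounded by $b_0$ and uniformly Lipschitz. Partitioning the cube into $r$ equal subcubes gives approximation error $O(NTr^{-2/d})$. When $\log(NT)\le\min(N,T)$, optimizing over $r$ shows that the same prior achieves
$$\frac R{NT}\le C\left\{\frac{\log(NT)}{\min(N,T)}\right\}^{2/(d+2)}.$$

**Pooling.** An equal prior mixture of a spatial and a nonspatial model has redundancy at most $\log2$ above the smaller of the two. The coverage guarantee thus adapts to whichever pooling structure has lower redundancy.

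**No outcome model.** Suppose $\lambda_{it}/\lambda$ is a known Lipschitz function of a rank-$r$ index plus a fixed number of bounded features of lagged outcomes, with bounded coefficients. A grid of spacing $(NT)^{-2}$ with uniform weights has $L_k=O\{r(N+T)\log(NT)\}$, and $\varepsilon_k=O\{1/(NT)\}$ for some $k$. Theorem 4.3(i) then bounds the coverage error by
$$C\,\Gamma\sqrt{\frac{hr\log(NT)}{\delta\min(N,T)}}$$
for every outcome law.

## 6 Discussion

Under overlap, a model that predicts the untreated panel well in log score also predicts the counterfactuals well, whether or not its latent structure can be recovered. Overlap takes the place of a separate extrapolation assumption.

The results have limits. They require uncertainty about who adopts and when, given the confounders. In the factor example the horizon must be short relative to the panel. The bounds average over data sets and do not hold for every realization. Under staggered adoption, hazards may respond to a unit's own past but not to other units' outcomes or adoptions.

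Theorem 4.3 covers each adopter's own average effect. A doubly robust interval for the average across adopters remains open. The calibrated interval can be empty or unbounded, although part (ii) makes this rare when the model is adequate. Its cost is linear in the dictionary size, which can be exponential, and we assume exact posterior computation throughout.

## Appendix A: Proofs

### A.1 Posterior prediction

**Proof of Theorem 4.1.** Assume $R<\infty$. The argument allows each $Y_{it}$ to be a vector. For a set $V$ of cells, $f(y_V)$ and $g(y_V)$ denote marginal densities. Let $\bar\nu_i=\sup\nu_i$. If $V$ contains no cell of a unit in $D$, define
$$f_D(y_V)=\int f(y)\prod_{j\in D}\frac{\nu_j(y_j)}{\bar\nu_j}\,dy_{V^c}.$$
We have $\kappa^Nf(y_V)\le f_D(y_V)\le f(y_V)$. Since $R<\infty$, each of the finitely many variables $\log\{f_D(Y_V)/g(Y_V)\}$ is therefore integrable.

Give each unit marks $m_i\sim\mathrm{Bernoulli}(p)$ and $m_i'\sim\mathrm{Bernoulli}(\sigma)$, independent of each other and of $(Y,S)$. They determine a withheld set $D$ and a visible set $V$ as follows.

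- A never-treated unit belongs to $D$ if $m_i=0$. Otherwise its whole row is visible.
- An adopter's pretreatment cells are visible. Its target cells are also visible if $m_i'=1$.

Call $(S,Y_V)$ the *record*. By Assumption 2.1, its density given the marks is
$$f_D(y_V)\,J,\qquad J=\prod_{j\in D}\bar\nu_j\prod_{j\notin D}\pi_j(s_j\mid y_j).\tag{4}$$
The factor $J$ involves only visible pretreatment outcomes. Define
$$\ell=\log\frac{f_D(Y_V)}{g(Y_V)},\qquad G(p,\sigma)=\mathbb E\,\ell .$$
This is a polynomial in $(p,\sigma)$. Each partial derivative is the sum, over units, of the expected change in $\ell$ when the corresponding mark is switched from 0 to 1.

*Step 1: the prediction error.* By (4), $\widehat P$ has density $f_D(y_{O\cup\mathcal M})/f_D(y_O)$. Hence, at a fixed retention probability $p$,
$$\mathbb E\,\mathrm{KL}(\widehat P\,\|\,\widehat Q)=G(p,1)-G(p,0).\tag{5}$$

*Step 2: the two derivatives.* Fix $i$, and condition on the marks and records of the other units. Let $D'$ and $V'$ be their withheld and visible sets. By the factorization in (4), $Y_i$ has conditional density
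$$f_i(y_i)=\frac{f_{D'}(y_{V'},y_i)}{f_{D'}(y_{V'})},$$
and $S_i$ given $Y_i$ still has law $\pi_i(\cdot\mid Y_i)$. Put $g_i(y_i)=g(y_{V'},y_i)/g(y_{V'})$ and $\mathcal K_i=\mathrm{KL}(f_i\|g_i)$. Let $k_{it}\ge0$ be the divergence between the laws of $Y_{it}$ given $Y_{i,<t}$ under $f_i$ and $g_i$. By the chain rule, $\sum_t\mathbb E\,k_{it}=\mathbb E\,\mathcal K_i$.

Switching $m_i'$ changes $\ell$ by
$$\sum_t1\{(i,t)\in\mathcal M\}\log\frac{f_i(Y_{it}\mid Y_{i,<t})}{g_i(Y_{it}\mid Y_{i,<t})}.$$
Given $Y_i$, the indicator has probability at most $\Lambda$, and this probability depends only on $Y_{i,<t}$. The $t$th term therefore has expectation at most $\Lambda\,\mathbb E\,k_{it}$. Summing gives
$$\partial_\sigma G\le\Lambda\sum_i\mathbb E\,\mathcal K_i.\tag{6}$$

Next, $f_{D'\cup\{i\}}(y_{V'})\le f_{D'}(y_{V'})$. Switching $m_i$ thus changes $\ell$ by at least $1\{S_i=\infty\}\log\{f_i(Y_i)/g_i(Y_i)\}$. The conditional expectation of this quantity is
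$$\int\nu_if_i\log\frac{f_i}{g_i}=\int\nu_i\Bigl(f_i\log\frac{f_i}{g_i}-f_i+g_i\Bigr)+\int\nu_i(f_i-g_i)\ \ge\ \kappa\,\mathcal K_i-\omega,$$
because the expression in large parentheses is nonnegative and $\nu_i$ has oscillation at most $\omega$. Combining this with (6),
$$\partial_\sigma G\le\frac\Lambda\kappa\,(\partial_pG+N\omega).\tag{7}$$

*Step 3: the range of $G$.* At $p=1$ the set $D$ is empty. By (4), $\ell$ is then the log likelihood ratio of the record under $P_0$ against $Q$, with the same hazards in both. Data processing gives $G(1,\sigma)\le R$.

For general $p$, (4) gives
$$\mathbb E(e^{-\ell}\mid\text{marks})\le\sum_s\int g(y_V)J\,dy_V=\mathbb E_Q\prod_{j:m_j=0}\{1-\nu_j(Y_j)+\bar\nu_j\}\le(1+\omega)^{\#\{j:m_j=0\}}.$$
By Jensen's inequality, $G(p,\sigma)\ge-(1-p)N\omega$.

*Step 4: integration.* Average (5) over $p\in[1-\delta,1]$, and apply (7) and Step 3:
$$\mathbb E\,\mathrm{KL}(\widehat P\,\|\,\widehat Q)\le\frac\Lambda\kappa\int_0^1\left\{\frac{G(1,\sigma)-G(1-\delta,\sigma)}\delta+N\omega\right\}d\sigma\le\frac\Lambda\kappa\left(\frac R\delta+2N\omega\right).$$
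The total variation bound follows from the inequalities of Pinsker and Jensen. ∎

**Proof of Corollary 4.2.** Condition on $S^\circ=t$ and on the outcomes before $t$. The next $h$ columns then have their $P_0$-conditional law given the past. Let $R_t$ be its divergence from the corresponding $Q$-conditional law. Regard these columns as one period of vector outcomes. Theorem 4.1 applies with $\Lambda=\epsilon$, $\kappa=1-\epsilon$ and $\omega=0$, and gives the bound $\epsilon R_t/\{(1-\epsilon)\delta\}$.

Finally, $\mathbb E\,R_{S^\circ}\le(\Gamma/T)\sum_t\mathbb E\,R_t\le\Gamma hR/T$. The last step uses the chain rule, since each period lies in at most $h$ windows. ∎

### A.2 Failure without withholding

**Proof of Proposition 4.1.** Let $N=T\to\infty$ and $h=1$. Let the hazards equal $1/(NT)$ for $t\le T/2$ and zero afterwards. Exactly one unit adopts with probability tending to $e^{-1/2}/2$.

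Under $P_0$, let all outcomes be independent $N(0,1)$. Let $Q_i$ shift row $i$ by one, and set
$$Q=e^{-T}P_0+(1-e^{-T})\,N^{-1}\sum_iQ_i .$$
Then $R\le T$, $\Lambda=1/(NT)$, $\omega=0$ and $\kappa\to1$, so $\mathcal E\to0$.

Suppose only unit $i$ adopts. With probability tending to one, all partial row sums are $o(T)$ uniformly. On the observed data, the likelihood ratio of $Q_j$ to $P_0$ is then $e^{-T/2+o(T)}$ for $j\ne i$. For $j=i$ it is at least $e^{-T/4-o(T)}$, because at most half of that row is observed. The posterior therefore concentrates on $Q_i$, which predicts $N(1,1)$. ∎

### A.3 The lower bound

**Proof of Theorem 4.2.** Divide each row into blocks of $h$ periods, giving $m=NT/h$ blocks in all. Set $\gamma^2=R_*/(8NT)$, so that $h\gamma^2\le1/(8n)\le1$.

For a sign array $z\in\{\pm1\}^m$ and $\varsigma\in\{\pm1\}$, define $P_{z,\varsigma}$ as follows. Outcomes in block $l$ are independent $N(\varsigma\gamma z_l,1)$. The hazard is $\Lambda$ in the first period of a block with $z_l=1$, and zero everywhere else. The assumptions hold with the stated constants, since $\Lambda T/h=n/N\le1/2$.

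Only positive blocks are treated. Given the observed data and $\mathcal M\neq\varnothing$, we therefore have
$$X\sim N(\varsigma u,1),\qquad u=\gamma\sqrt{|\mathcal M|}.\tag{8}$$

*Step 1: a common reference law.* Draw the signs independently with $\Pr(z_l=1)=\beta=1/(2-\Lambda)$, so that $\beta(1-\Lambda)=1-\beta$. Let $\phi_\pm$ be the $N(\pm\gamma\mathbf 1,\mathbf I_h)$ densities. After averaging over $z$, a block at risk yields adoption with probability $\beta\Lambda$. Otherwise it yields outcomes with subdensity $(1-\beta)(\phi_++\phi_-)$. The averaged law $\bar P$ of $(S,Y_\Omega)$ thus does not depend on $\varsigma$.

*Step 2: a small family.* The second moment of one block's likelihood ratio against $\bar P$, averaged over its sign, is at most
$$\Lambda+\int\frac{\phi_+^2+\phi_-^2}{\phi_++\phi_-}=\Lambda+1+\int\tanh^2(\gamma\mathbf 1^{\mathsf T}y)\,\frac{\phi_++\phi_-}2\,dy\le1+\Lambda+2h\gamma^2.$$
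Iterating over blocks, the averaged second moment of the full likelihood ratio is at most $\exp(n+R_*/4)\le e^{R_*/2}$ when $C_0\ge4$.

Draw $H=\lfloor e^{R_*}/2\rfloor\ge e^{R_*}/4$ independent sign arrays. For each $\varsigma$, the average of their likelihood ratios has mean one and variance at most $e^{R_*/2}/H$ under $\bar P$ and this draw. The corresponding mixture is therefore within expected total variation $e^{-R_*/4}$ of $\bar P$. Fix arrays for which both mixtures are within $2e^{-R_*/4}$. These arrays, with both values of $\varsigma$, form the family.

*Step 3: the coverage gap.* Let $\Phi$ be the standard normal distribution function. For $|b|\le L'$ and $u\ge0$,
$$\Phi(b+u)-\Phi(b-u)\ge c_{L'}\min(u,1).\tag{9}$$
Take $L'=|\Phi^{-1}(a)|+1$. If $|b|>L'$, one of $\Phi(b\pm u)$ is bounded away from $a$. So for all $b$,
$$|\Phi(b-u)-a|+|\Phi(b+u)-a|\ge c_a\min(u,1).\tag{10}$$

Under $\bar P$, the number of adopters is binomial with mean $N\{1-(1-\beta\Lambda)^{T/h}\}\ge3n/8$. By the Paley–Zygmund inequality, it is at least $3n/16$ with probability bounded below by an absolute constant. On that event $u^2\ge3\Lambda R_*/128$. Hence $\mathbb E_{\bar P}\min(u,1)\ge c'\sqrt{\Lambda R_*}$.

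By (8), the conditional coverage is $\Phi(b-\varsigma u)$. Take $\bar P$-expectations in (10) on $\{\mathcal M\ne\varnothing\}$. For one value of $\varsigma$, the expected conditional coverage error is at least a constant times $\sqrt{\Lambda R_*}$. Replacing $\bar P$ by that sign's mixture costs at most $2e^{-R_*/4}$. This is negligible for large $C_0$, since $\Lambda R_*\ge1/(NT)$. Some member of the mixture then attains the first bound. The second follows in the same way from (9) with $L'=L$. ∎

### A.4 Doubly robust coverage

**Proof of Theorem 4.3.** Put $\Lambda=h\lambda$. Let $B_j$ and $C_j$ indicate that window $j$ is at risk and complete, respectively. On $B_j=1$ define
$$d_j=\theta_j-a,\qquad e_j=\Pr(x_j=1\mid\mathcal F_j)-\theta_j .$$
Here $\theta_j$ is $\mathcal F_j$-measurable, since the unit's earlier windows in the chain end before $t$. Sums over $j$ run over one chain.

Condition on $Y$, the order, the $\xi$'s, earlier units' adoption dates, and $B_j=1$. Adoption at $j$ then has probability $\lambda_j$, and $C_j=0$ has probability at most $\Lambda$. Each unit is a calibration unit with probability $\delta$, and $\delta\bar n=\lambda hK/\Gamma$. Therefore, for each quantity $\varphi$ in the theorem,
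$$\langle\varphi\rangle=\frac\Gamma{hK}\sum_{\text{chains}}\mathbb E\sum_jB_j\frac{\lambda_j}\lambda\varphi_j.\tag{11}$$

*Step 1: capital never grows.* The left side of (2) is strictly increasing in $\theta$. At a complete window, total capital changes by its value at $\theta_j$ times $x_j-a$. This is zero at a root. If the root exceeds one, the value is negative and $x_j=1$. If the root is negative, the value is positive and $x_j=0$. Total capital thus remains at most one.

Every bet has $|b_j|\le1/2$, and $\log(1+z)\ge z-z^2$ for $|z|\le1/2$. A bet with initial capital $W^0$ therefore satisfies
$$\sum_jC_jb_j(x_j-a)\le\log(1/W^0)+\sum_jC_jb_j^2 .$$
For $\chi_j$ equal to $1$, $-1$ or $d_j$, it follows that
$$\sum_jC_jw_j^k\chi_j(x_j-a)\le2\sqrt{L_kK}.\tag{12}$$
(When $L_k>K/4$, this is trivial.) The last bet gives
$$\sum_jC_jd_j(x_j-a)\le2\log4+\tfrac12\sum_jB_jd_j^2.\tag{13}$$

*Step 2: model error.* Suppose $R<\infty$. Let $k_{is}$ now denote the divergence between the $P_0$ and $Q$ laws of $Y_{is}$, given the observed untreated outcomes of earlier units and $Y_{i,<s}$. By the factorization (4) with $D=\varnothing$, further conditioning on earlier units' adoption dates, or on $S_i>s$, does not change the true law. The chain rule and data processing give
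$$\sum_{i,s}\mathbb E[1\{S_i>s\}k_{is}]=\mathbb E\log\frac{f(Y_\Omega)}{g(Y_\Omega)}\le R.$$
Since $\Pr(S_i>s\mid Y)\ge1/2$, we have $\sum_{i,s}\mathbb E\,k_{is}\le2R$.

The model assigns probability $\theta_j$ to $x_j=1$. Pinsker's inequality thus gives $\mathbb E\,B_je_j^2\le\frac12\sum_{s=t}^{t+h-1}\mathbb E\,k_{is}$. The windows of a chain are disjoint, so $\mathbb E\sum_jB_je_j^2\le R$.

*Step 3: size of the correction.* The left side of (13) has expectation at least
$$\mathbb E\sum_jB_j\{d_j^2-|d_j|(|e_j|+\Lambda)\}.$$
Use $|d|(|e|+\Lambda)\le d^2/4+2e^2+2\Lambda^2$ and Step 2 to obtain $\mathbb E\sum_jB_jd_j^2\le12+8R+8K\Lambda^2$. Hence
$$\mathbb E\sum_jB_j(|d_j|+|e_j|)^2\le25K\Delta^2.\tag{14}$$
Since $\Pr(x_j=1\mid\mathcal F_j)-a=d_j+e_j$, part (ii) follows from (11), (14) and Cauchy–Schwarz. For $R=\infty$, (14) and part (ii) are trivial.

*Step 4: the product bound.* Take $\varphi_j=\chi_j(x_j-a)$ and write $\lambda_j/\lambda=w_j^k+r_j$. By (12), and because a window at risk is incomplete with probability at most $\Lambda$,
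$$\mathbb E\sum_jB_jw_j^k\varphi_j\le2\sqrt{L_kK}+K\Lambda .$$
Both $r_j$ and $\chi_j$ are $\mathcal F_j$-measurable. Applying Cauchy–Schwarz with either $|\varphi_j|\le1$ or (14) gives
$$\mathbb E\sum_jB_jr_j\varphi_j=\mathbb E\sum_jB_jr_j\chi_j(d_j+e_j)\le\Bigl(K\,\mathbb E\sum_jr_j^2\Bigr)^{1/2}\min(1,5\Delta).$$
The order is independent of $Y$, so $\sum_{\text{chains}}\mathbb E\sum_jr_j^2=hK\varepsilon_k^2$. Summing over chains, using Cauchy–Schwarz again, and substituting in (11) gives $\langle\chi(x-a)\rangle\le\mathcal R$.

Taking $\chi=\pm1$ proves (i). For (iii), take $\chi=d$. Since $x_j-a$ is a subgradient of the convex function $\theta\mapsto\varrho(v_j-\theta)$ at $\theta_j$, we have $\varrho(v_j-\theta_j)-\varrho(v_j-a)\le d_j(x_j-a)$. ∎

### A.5 Redundancy of latent factor models

**Proof of Proposition 5.1.** Fix $r,\mathbf A,\mathbf F$ and put $\zeta=(NT)^{-L-4}$. Let $\mathcal N$ contain the rank-$r$ parameters $(\mathbf A',\mathbf F',\psi')$ within $\zeta$ of $(\mathbf A,\mathbf F,\psi)$ in every coordinate. Then $-\log\Pi(\mathcal N)\le C_Lr(N+T)\log(NT)$.

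On $\mathcal N$, each entry of $\mathbf A'\mathbf F'^{\mathsf T}-\mathbf A\mathbf F^{\mathsf T}$ is at most $r(2b_0+1)\zeta\le3(NT)^{-3}$ in absolute value. Hence $\Xi=\mu-\mathbf A'\mathbf F'^{\mathsf T}$ satisfies
$$\|\Xi\|_F^2\le2\|\mu-\mathbf A\mathbf F^{\mathsf T}\|_F^2+1.$$

By data processing, it suffices to bound the divergence between the two Gaussian laws of $Z$. Their conditional means at time $t$ differ by $\Xi_t-\rho'\Xi_{t-1}+(\rho-\rho')E_{t-1}$, with $\Xi_0=0$. Since $\mathbb E\|E_{t-1}\|^2\le2LNT$, the expected squared norms sum to at most $4\|\Xi\|_F^2+2L\zeta^2NT^2$. The inverse conditional covariances have norm at most $L$.

The two conditional covariances commute. Their eigenvalues are at least $1/L$ and differ by at most $\zeta(1+N)$. Using $x-1-\log x\le(x-1)^2/x$, they contribute at most $NTL^2\zeta^2(1+N)^2/2$ in total.

The divergence is therefore at most $C_L(1+\|\mu-\mathbf A\mathbf F^{\mathsf T}\|_F^2)$ on $\mathcal N$, and (1) completes the proof. ∎
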